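\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbf R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\mean}{{\mathcal M}}
\newcommand{\nor}{{\mathbf n}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\ol}{\overline}

\title[A Short Proof of a Strong Maximum Principle]{A Short Proof of the
Andersson--Galloway--Howard Maximum Principle for Quasi-Linear Elliptic
Equations and Spacelike Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the strong maximum principle of Andersson, Galloway
and Howard for sub- and super-solutions, in the sense of support functions, of
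quasi-linear elliptic equations. A weighted subtraction of the two differential
inequalities reduces the problem to Hopf's linear argument. The regularity
statement and the version for $C^0$ spacelike hypersurfaces are included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The strong maximum principle of E.~Hopf~\cite{Hopf} for linear elliptic
operators was extended to nonlinear operators by Alexandrov~\cite{Alexandrov},
and to nonsmooth functions by Calabi~\cite{Calabi}, who tested the differential
inequality on support functions. Rigidity problems in geometry call for both
extensions at once, since the mean curvature operator is nonlinear and level
sets of Busemann functions need not be smooth. Eschenburg~\cite{Eschenburg}
compared a rough hypersurface with a $C^2$ one. Andersson, Galloway and
Howard~\cite[Theorem~2.4]{AGH} then proved a maximum principle for quasi-linear
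operators in which both competitors are rough, assuming only a lower bound on
the Hessians of the support functions of the sub-solution. Its geometric forms
are standard tools in Lorentzian geometry; see for instance
\cite{Galloway,Minguzzi}.

In this paper we give a simpler proof of that theorem, stated below as
Theorem~\ref{thm:max}. The proof in~\cite{AGH} linearizes the operator between
two support functions. The resulting coefficients contain the Hessians of both
functions, which must therefore be bounded from both sides. These bounds depend
on Hopf's barrier, while the barrier depends on the coefficients, and most of
\cite[\S\S2.2--2.4]{AGH} is spent on the estimates and on a consistent choice of
the parameters.

Our observation is that none of this is needed if one of the two differential
inequalities is multiplied by a suitable scalar before they are subtracted. The
term containing the uncontrolled Hessian then has a sign and can be dropped.
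What remains is a linear inequality for the difference, valid at every point and
with constants known in advance (Lemma~\ref{lem:diff}), and the textbook barrier
argument finishes the proof. No result of~\cite{AGH} is used. Beyond elementary
analysis we need only linear Schauder theory, and that only for the
$C^{k+2,\alpha}$ regularity, where it is also used in~\cite{AGH}. In
\S\ref{sec:geo} the same lemmata give the maximum principle for $C^0$ spacelike
hypersurfaces \cite[Theorem~3.6]{AGH}.

\section{The Analytic Maximum Principle}

We write $Df$ and $D^2f$ for the gradient and Hessian of a function on $\R^n$.
For symmetric matrices we put $A\cdot X:=\trace(AX)$, and inequalities are meant
in the sense of quadratic forms. Recall that $A\cdot X\ge0$ whenever $A\ge0$ and
$X\ge0$.

Let $U\subseteq\R^n\times\R\times\R^n$ be open, with {\bf fibers}
$U_x:=\{(r,p):(x,r,p)\in U\}$. A $C^1$ function $\phi$ is {\bf admissible} if
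its {\bf jet} $(x,\phi(x),D\phi(x))$ lies in $U$ for each $x$ in its domain.
Given a symmetric matrix valued function $a=[a^{ij}]$ and a real function $b$ on
$U$, set
$$
\mean[\phi]:=a(x,\phi,D\phi)\cdot D^2\phi+b(x,\phi,D\phi)
$$
for admissible $\phi$ of class $C^2$. The next two definitions are those
of~\cite{AGH}.

\begin{definition}\label{def:elliptic}
The operator $\mean$ is {\bf uniformly elliptic} on $U$ if $a$ and $b$ are
continuous, are $C^1$ in $(r,p)$, and for some constant $\Lambda\ge1$ satisfy
$$
\Lambda^{-1}I\le a\le\Lambda I,\qquad
|\partial_r a^{ij}|,\ |\partial_{p^k}a^{ij}|,\
|\partial_r b|,\ |\partial_{p^k}b|,\ |b|\le\Lambda .
$$
\end{definition}

An {\bf upper support function} for $u$ at $x$ is a function $\phi$ with
$\phi(x)=u(x)$ and $\phi\ge u$ near $x$. For a {\bf lower support function} the
inequality is reversed. All support functions below are of class $C^2$.

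\begin{definition}\label{def:support}
Let $u_0,u_1$ be real functions on an open set $\Omega\subseteq\R^n$ and let
$H_0\in\R$.
\begin{enumerate}
\item We say $\mean[u_0]\le H_0$ {\bf in the sense of support functions} if, for
each $x\in\Omega$ and $\e>0$, some admissible upper support function $\phi_0$
for $u_0$ at $x$ satisfies
\begin{equation}\label{eq:super}
\mean[\phi_0](x)\le H_0+\e .
\end{equation}
\item We say $\mean[u_1]\ge H_0$ {\bf in the sense of support functions with a
one-sided Hessian bound} if there is $S>0$ such that, for each $x\in\Omega$ and
$\e>0$, some admissible lower support function $\phi_1$ for $u_1$ at $x$
satisfies
\begin{equation}\label{eq:sub}
\mean[\phi_1](x)\ge H_0-\e,\qquad D^2\phi_1(x)\ge -SI .
\end{equation}
\end{enumerate}
\end{definition}

\begin{thm}[Andersson--Galloway--Howard]\label{thm:max}
Let $\Omega\subseteq\R^n$ be a connected open set, let $\mean$ be uniformly
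elliptic on $U$, and suppose $U_x$ is nonempty and convex for all $x\in\Omega$.
Assume of $u_0,u_1:\Omega\to\R$ that
\begin{enumerate}
\item $u_0$ is lower semi-continuous and satisfies part (1) of
Definition~\ref{def:support};
\item $u_1$ is upper semi-continuous and satisfies part (2) of
Definition~\ref{def:support};
\item $u_1\le u_0$, with equality at some point.
\end{enumerate}
Then $u_0\equiv u_1$, and this function is locally $C^{1,1}$. If $a$ and $b$ are
locally $C^{k,\alpha}$, where $k\ge0$ and $0<\alpha<1$, it is locally
$C^{k+2,\alpha}$. In particular it is smooth when $a$ and $b$ are.
\end{thm}

\begin{remark}
We know of no earlier proof of this statement other than the one in~\cite{AGH}.
Strong comparison principles under different hypotheses are due to
Trudinger~\cite{Trudinger} for Lipschitz viscosity solutions, to Li, Nguyen and
Wang~\cite{LNW} when one competitor is $C^{1,1}$, and to Ohnuma and
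Sakaguchi~\cite{OS} for the Euclidean prescribed mean curvature equation, using
the solvability of its Dirichlet problem. Braun, Gigli, McCann, Ohanyan and
S\"amann~\cite{BGMOS} compare Lorentzian Busemann functions by means of the
divergence structure of the $p$-d'Alembertian.

Of the ingredients below only Lemma~\ref{lem:diff} is offered as new. Seeking a
linear or Pucci-type inequality for a difference of solutions is a classical
strategy (cf.\ \cite[\S10.1]{GT} and \cite[Chapter~5]{CC}).
Lemma~\ref{lem:hopf} is the argument of Hopf and Calabi, Lemma~\ref{lem:c11} is
well known, and the regularity proof follows the plan of~\cite{AGH}. We include
proofs of all of them.~\qed
\end{remark}

The idea is explained in \S\ref{sec:outline}. After the preparations of
\S\ref{sec:normal} and \S\ref{sec:lemmata}, the theorem is proved in
\S\ref{sec:proof}.

\subsection{Outline of the Proof}\label{sec:outline}
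Let $\phi_0,\phi_1$ be as in Definition~\ref{def:support} and put
$P_i=D^2\phi_i(x)+SI$. The hypotheses take the form
$$
a_0\cdot P_0\le c_0+\e,\qquad a_1\cdot P_1\ge c_1-\e,\qquad P_1\ge0,
$$
where the coefficients $a_i,c_i$ are bounded, and $a_1-a_0$ and $c_1-c_0$ are of
the order of the distance $d$ between the two jets. We want to bound
$a_0\cdot(P_0-P_1)$ above by a multiple of $d$, up to an error of order $\e$.
Plain subtraction leaves the term $(a_1-a_0)\cdot P_1$, and there is no upper
bound for $P_1$. If the first inequality is multiplied by $\theta=1+Kd$
beforehand, this term becomes $(a_1-\theta a_0)\cdot P_1$, which by ellipticity
is nonpositive for a fixed large $K$. The price is the term $Kd\,c_0$, which is
of the desired size.

\subsection{A Normal Form for the Operator}\label{sec:normal}
On $U$ define $c:=H_0-b+S\trace a$, so that
\begin{equation}\label{eq:normal}
\mean[\phi]-H_0=a(x,\phi,D\phi)\cdot(D^2\phi+SI)-c(x,\phi,D\phi).
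\end{equation}
Let $a_i,c_i$ be the values of $a,c$ at two points $(x,r_i,p_i)\in U$, $i=0,1$,
with $x\in\Omega$, and let $d:=|r_0-r_1|+\|p_0-p_1\|$. The segment joining these
points lies in $U$; this is our only use of the convexity of the fibers. By the
mean value theorem, $b$ and each $a^{ij}$ change by at most $\sqrt n\,\Lambda d$
along it. In particular
$a_1-a_0\le n^{3/2}\Lambda d\,I\le n^{3/2}\Lambda^2d\,a_0$. Hence there is a
constant $K=K(n,\Lambda,S,H_0)>0$ with
\begin{equation}\label{eq:K}
a_1\le(1+Kd)\,a_0,\qquad |c_0-c_1|\le Kd,\qquad |c_0|\le K .
\end{equation}

\subsection{Three Lemmata}\label{sec:lemmata}

\begin{lemma}\label{lem:diff}
Let $\phi_0,\phi_1$ be admissible $C^2$ functions satisfying \eqref{eq:super}
and \eqref{eq:sub} at a point $x\in\Omega$, and let $a_0$ be the value of $a$ at
the jet of $\phi_0$ at $x$. Then $\chi:=\phi_0-\phi_1$ satisfies
$$
a_0\cdot D^2\chi\le(K+K^2)\bigl(|\chi|+\|D\chi\|\bigr)+2\e
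\qquad\text{at }x .
$$
\end{lemma}

\begin{proof}
Apply \eqref{eq:K} to the jets of $\phi_0$ and $\phi_1$ at $x$, for which
$d=|\chi(x)|+\|D\chi(x)\|$. Put $\theta:=1+Kd$ and $P_i:=D^2\phi_i(x)+SI$. Since
$a_1\le\theta a_0$ and $P_1\ge0$, we have $a_1\cdot P_1\le\theta a_0\cdot P_1$.
Together with \eqref{eq:super}--\eqref{eq:K} this gives
\begin{align*}
\theta\,a_0\cdot(P_0-P_1)
&\le\theta\,a_0\cdot P_0-a_1\cdot P_1
 \le\theta(c_0+\e)-(c_1-\e)\\
&=(c_0-c_1)+Kd\,c_0+(\theta+1)\e
 \le(K+K^2)d+2\theta\e .
\end{align*}
Now divide by $\theta\ge1$.
\end{proof}

It is convenient to have a name for inequalities of this kind.

\begin{definition}\label{def:C}
Let $C\ge0$. A lower semi-continuous function $v:\Omega\to\R$ is a
{\bf $C$-supersolution} if for each $x\in\Omega$ and $\e>0$ there are an upper
support function $\chi$ for $v$ at $x$ and a symmetric matrix $A$ such that
\begin{equation}\label{eq:C}
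\Lambda^{-1}I\le A\le\Lambda I,\qquad
A\cdot D^2\chi(x)\le C\bigl(|\chi(x)|+\|D\chi(x)\|\bigr)+\e .
\end{equation}
\end{definition}

\begin{lemma}[Hopf, Calabi]\label{lem:hopf}
A $C$-supersolution $v\ge0$ on a connected open set $\Omega$ is either
everywhere positive or identically zero.
\end{lemma}

\begin{proof}
We show that if $v(x_0)>0$ and $\ol B(x_0,R)\subset\Omega$, then $v>0$ on
$B(x_0,R)$. The open set $\{v>0\}$ is then also closed in $\Omega$, and the
lemma follows.

Take $x_0=0$. Choose $\rho\in(0,R)$ and $\delta>0$ so that $v\ge\delta$ on
$\ol B(0,\rho)$, and let $w:=\delta e^{-\mu\|x\|^2/2}$ with $\mu>0$. Then
$Dw=-\mu wx$ and $D^2w=(\mu^2xx^T-\mu I)w$. Thus for $\rho\le\|x\|\le R$ and all
$A$ with $\Lambda^{-1}I\le A\le\Lambda I$,
\begin{equation}\label{eq:barrier}
A\cdot D^2w-C\bigl(w+\|Dw\|\bigr)
\ge\Bigl(\frac{\rho^2\mu^2}{\Lambda}-n\Lambda\mu-C(1+R\mu)\Bigr)w\ge w,
\end{equation}
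once $\mu$ is fixed large enough.

Suppose $v(y)=0$ with $\|y\|<R$. The function $v-w$ equals $-w(y)<0$ at $y$, is
nonnegative for $\|x\|\le\rho$, and is greater than $-w(y)$ for $\|x\|=R$. So
its minimum over $\ol B(0,R)$ is negative and is attained at a point $x_*$ with
$\rho<\|x_*\|<R$. Take $\chi$ and $A$ as in \eqref{eq:C} at $x_*$, with
$\e<w(x_*)$. Then $\chi-w$ has a local minimum at $x_*$, and there
$$
0\le\chi<w,\qquad D\chi=Dw,\qquad D^2\chi\ge D^2w .
$$
Now \eqref{eq:C} and \eqref{eq:barrier} give $\e\ge w(x_*)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:weak}
Let $B$ be an open ball. If $v$ is continuous on $\ol B$, is a $0$-supersolution
in $B$, and vanishes on $\partial B$, then $v\ge0$.
\end{cor}

\begin{proof}
If $m:=\min v<0$, then $v-m$ is a nonnegative $0$-supersolution with a zero in
$B$. Hence $v\equiv m$, contrary to the boundary condition.
\end{proof}

The last lemma is needed only for regularity.

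\begin{lemma}\label{lem:c11}
Let $u$ be continuous on an open ball $B$ and let $L>0$. Suppose that at each
$x\in B$ the function $u$ has an upper support function with Hessian $\le LI$ at
$x$ and a lower support function with Hessian $\ge-LI$ at $x$. Then $u$ is
locally $C^{1,1}$.
\end{lemma}

\begin{proof}
Restrict either of the functions $\pm u-\frac L2\|x\|^2$ to a closed segment in
$B$, and subtract the affine function with the same values at the endpoints. The
result is a $0$-supersolution in one variable, so it is nonnegative by
Corollary~\ref{cor:weak}. Thus both functions are concave. Mollification
preserves concavity and does not change the Hessian of $\|x\|^2$, so the
mollifications $u_\sigma$ of $u$ satisfy $-LI\le D^2u_\sigma\le LI$. On any
smaller concentric ball $u_\sigma\to u$ uniformly, and the gradients $Du_\sigma$
are $L$-Lipschitz, hence also uniformly bounded. By the Arzel\`a--Ascoli theorem
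$u$ is $C^1$ there with $L$-Lipschitz gradient.
\end{proof}

\subsection{Proof of the Maximum Principle}\label{sec:proof}
For $x\in\Omega$ and $\e>0$ let $\phi_0,\phi_1$ be as in
Definition~\ref{def:support}. Then $\phi_0-\phi_1$ is an upper support function
at $x$ for the lower semi-continuous function $v:=u_0-u_1\ge0$. By
Lemma~\ref{lem:diff}, $v$ is a $(K+K^2)$-supersolution. It has a zero, so
Lemma~\ref{lem:hopf} gives $u_0\equiv u_1$.
\medskip

It remains to prove the regularity of $u:=u_0=u_1$, which is continuous by
hypotheses (1) and (2). Near $x$ we have $\phi_1\le u\le\phi_0$, with equality
at $x$. Hence $u$ is differentiable at $x$, the three functions have the same
jet there, and $D^2\phi_0(x)\ge D^2\phi_1(x)\ge-SI$. So
$P_0:=D^2\phi_0(x)+SI\ge0$, and taking $\e=1$ we obtain from \eqref{eq:super},
\eqref{eq:normal} and \eqref{eq:K}
$$
\trace P_0\le\Lambda\,a_0\cdot P_0\le\Lambda(K+1).
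$$
Therefore $D^2\phi_0(x)\le P_0\le\Lambda(K+1)I$, and $u$ is locally $C^{1,1}$ by
Lemma~\ref{lem:c11}.
\medskip

For higher regularity we quote two facts from linear Schauder theory
\cite[Theorems~6.13 and~6.17]{GT}. Let $B$ be an open ball, and let $A$ and $f$
be of class $C^{0,\alpha}(\ol B)$, with $A$ symmetric and $A\ge\Lambda^{-1}I$.
\begin{enumerate}
\item[(a)] For any continuous boundary values, the equation $A\cdot D^2z=f$ has
a solution $z\in C^0(\ol B)\cap C^{2,\alpha}_{\rm loc}(B)$.
\item[(b)] If $A$ and $f$ are locally $C^{j,\alpha}$, every $C^2$ solution is
locally $C^{j+2,\alpha}$.
\end{enumerate}

Suppose $a$ and $b$ are locally $C^{k,\alpha}$. As $u$ is admissible and locally
$C^{1,1}$, the functions
$$
A(x):=a(x,u(x),Du(x)),\qquad f(x):=H_0-b(x,u(x),Du(x))
$$
are locally $C^{0,\alpha}$. Given a ball with $\ol B\subset\Omega$, let $z$ be
the solution in (a) with $z=u$ on $\partial B$. At $x\in B$ the functions
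$\phi_0-z$ and $z-\phi_1$ are upper support functions for $u-z$ and $z-u$. Since
$\phi_0$, $\phi_1$ and $u$ have the same jet at $x$, \eqref{eq:super} and
\eqref{eq:sub} give
$$
A(x)\cdot D^2(\phi_0-z)(x)\le\e,\qquad A(x)\cdot D^2(z-\phi_1)(x)\le\e .
$$
Thus $u-z$ and $z-u$ are $0$-supersolutions, and $u=z$ by
Corollary~\ref{cor:weak}. So $u$ is locally $C^{2,\alpha}$ and $\mean[u]=H_0$.
Finally, if $1\le j\le k$ and $u$ is locally $C^{j+1,\alpha}$, then $A$ and $f$
are locally $C^{j,\alpha}$, and $u$ is locally $C^{j+2,\alpha}$ by (b).
Induction on $j$ completes the proof of Theorem~\ref{thm:max}.~\qed

\section{The Geometric Maximum Principle for Spacelike Hypersurfaces}
\label{sec:geo}

The Lorentzian mean curvature operator is not uniformly elliptic, and
in~\cite{AGH} the geometric theorem is obtained by returning to the analytic
proof and readjusting its parameters. We therefore check that the argument above
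yields this theorem as well.

Let $(M,g)$ be a smooth spacetime of dimension $n+1$. A $C^2$ spacelike
hypersurface $\Sigma$ with future unit normal $\nor$ has second fundamental form
$h(X,Y)=-g(\nabla_XY,\nor)$ and mean curvature $H=\frac1n\trace h$. A
{\bf $C^0$ spacelike hypersurface} is a set $N\subset M$ each point of which has
a neighborhood $\mathcal O$ in which $N$ is acausal and edgeless. A set $\Sigma$
through $q\in N$ is {\bf locally to the future} of $N$ at $q$ if
$\Sigma\cap\mathcal O\subset J^+(N,\mathcal O)$ for such a neighborhood of $q$.
If $\Sigma$ is also a $C^2$ spacelike hypersurface, it is a {\bf future support
hypersurface} at $q$. Past support hypersurfaces are defined dually.

\begin{thm}[Andersson--Galloway--Howard]\label{thm:geo}
Let $N_0,N_1$ be $C^0$ spacelike hypersurfaces through $q_0$, with $N_0$ locally
to the future of $N_1$ at $q_0$, and let $H_0\in\R$. Assume the following.
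\begin{enumerate}
\item For each $q\in N_0$ and $\e>0$, $N_0$ has a future support hypersurface at
$q$ with $H(q)\le H_0+\e$.
\item For each compact $F\subset N_1$ there are a compact
$\widehat F\subset TM$ and $C_F>0$ such that, for each $q\in F$ and $\e>0$,
$N_1$ has a past support hypersurface $\Sigma$ at $q$ with
$$
H(q)\ge H_0-\e,\qquad \nor(q)\in\widehat F,\qquad
h_q\ge-C_F\,g|_{T_q\Sigma}.
$$
\end{enumerate}
Then near $q_0$ the sets $N_0$ and $N_1$ coincide and form a smooth spacelike
hypersurface of mean curvature $H_0$.
\end{thm}

\subsection{Reduction to Graphs}
As in~\cite{AGH}, take Gaussian coordinates $(x,t)$ centered at $q_0$, so that
$g=\sum g_{ij}(x,t)\,dx^idx^j-dt^2$ with $\partial_t$ future pointing. The graph
$t=\phi(x)$ is spacelike exactly when the jets of $\phi$ lie in the open set
$V:=\{(x,r,p):\sum g^{ij}(x,r)p_ip_j<1\}$. On $V$ put
$$
W:=\Bigl(1-\sum g^{ij}p_ip_j\Bigr)^{1/2},\qquad G:=[g_{ij}-p_ip_j].
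$$
In the frame $X_i=\partial_i+D_i\phi\,\partial_t$ the induced metric is $G$, and
$g(\nor,\partial_t)=-1/W$. As $\nabla_{X_i}X_j-D_{ij}\phi\,\partial_t$ depends
only on the jet of $\phi$,
\begin{equation}\label{eq:h}
[h(X_i,X_j)]=W^{-1}(D^2\phi+\Gamma)
\end{equation}
for a smooth symmetric matrix valued function $\Gamma$ on $V$. The mean
curvature of the graph is therefore $\mean[\phi]$, where $a=(nW)^{-1}G^{-1}>0$
and $b=a\cdot\Gamma$ are smooth on $V$.

An acausal edgeless set is locally a continuous graph in these coordinates (see
\cite[Chapter~14, Proposition~25]{ONeill} and its proof). So near $q_0$ the sets
$N_0,N_1$ are the graphs of continuous functions $u_0\ge u_1$ with
$u_0(0)=u_1(0)$. Let $\Omega$ be a ball about $0$ whose closure lies in their
domain. The support hypersurfaces in (1) are locally graphs of upper support
functions $\phi_0$ for $u_0$ satisfying \eqref{eq:super}. Apply (2) with $F$ the
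graph of $u_1$ over $\ol\Omega$. The condition on the normals bounds $W$ away
from $0$, so the jets of the corresponding lower support functions $\phi_1$, at
their points of contact, lie in a compact set $Q\subset V$. By \eqref{eq:h},
$D^2\phi_1\ge-C_FWG-\Gamma$ at those points, so \eqref{eq:sub} holds with a
uniform constant $S$.

\subsection{Proof of Theorem~\ref{thm:geo}}
Choose $\eta>0$ so that the open $2\eta$-neighborhood $U$ of $Q$ has compact
closure in $V$. Then $\mean$ is uniformly elliptic on $U$. Let
$\chi=\phi_0-\phi_1$ be a difference of support functions at $x\in\Omega$. If
\begin{equation}\label{eq:small}
|\chi(x)|+\|D\chi(x)\|\le\eta,
\end{equation}
then the segment joining the two jets lies in $U$, so \eqref{eq:K} and
Lemma~\ref{lem:diff} hold for this pair.

This suffices for the proof of Lemma~\ref{lem:hopf}, with $v=u_0-u_1$ and
$C=K+K^2$. Indeed, that proof uses \eqref{eq:C} only at $x_*$, where every upper
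support function satisfies
$$
|\chi|+\|D\chi\|\le w+\|Dw\|\le\delta(1+R\mu).
$$
As $\mu$ does not depend on $\delta$, we may take $\delta\le\eta/(1+R\mu)$, and
then \eqref{eq:small} holds at $x_*$. Hence $u_0\equiv u_1=:u$ on $\Omega$.

Now $\phi_0$ and $\phi_1$ have the same jet at their point of contact, so both
are admissible near it. The regularity argument of \S\ref{sec:proof}, which does
not use convexity of the fibers, shows that $u$ is smooth and $\mean[u]=H_0$.
Its jets lie in $Q\subset V$, so its graph is spacelike.~\qed

\end{document}
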